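# Long-Time Large Deviations for Mean-Field Coulomb and Riesz Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ Brownian particles on $\mathbb T^d$, $d\ge2$, with a mean-field Riesz repulsion $|x|^{-s}$, without cutoff, together with arbitrary $C^2$ external and pair potentials. Suppose that $0\le s<2$ or $d-2\le s<d$. This covers the Coulomb gas in every dimension and every exponent $0\le s<d$ when $d\le4$. We prove that, for any $T_N\to\infty$ and any initial configurations, the occupation measure of the empirical measure satisfies a full large deviation principle with speed $NT_N$. The rate function is one quarter of the averaged free-energy dissipation. The upper bound rests on a many-body Hardy inequality, valid for all $0\le s<d$ and uniform in $N$, by which relative Fisher information prevents the energy from concentrating at small scales. The lower bound rests on the density in energy of smooth measures for the dissipation functional, whose cubic term is supercritical when $s>2$.

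**Keywords:** large deviations; occupation measures; Coulomb and Riesz gases; granular media equations; relative Fisher information; Hardy inequality; monotonicity formula.

**Mathematics Subject Classification (2020):** 60F10 (primary); 60K35, 35Q84, 49Q22 (secondary).

## 1. Introduction

Diffusions with Coulomb or Riesz repulsion are the basic singular examples of granular media dynamics. On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, consider
$$dX_i(t)=-\nabla V(X_i(t))\,dt-\frac1N\sum_{j\ne i}\nabla W(X_i(t)-X_j(t))\,dt+\sqrt2\,dB_i(t),\qquad 1\le i\le N,\tag{1.1}$$
where $W$ behaves like $|x|^{-s}$ at the origin, or like $-\log|x|$ if $s=0$. The Coulomb case is $s=d-2$. Set
$$\mu^N_t=\frac1N\sum_{i=1}^N\delta_{X_i(t)},\qquad \Gamma^{N,T}=\frac1T\int_0^T\delta_{\mu^N_t}\,dt .$$
We study the large deviations of $\Gamma^{N,T}$ when $N$ and $T$ diverge at unrelated rates.

Budhiraja and Sullivan [3] solved this problem on $\mathbb R^d$ for Lipschitz forces, under a condition that makes the free energy strongly convex. They obtained a large deviation principle (LDP) with speed $NT$ and rate function
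$$\mathcal I(\Gamma)=\int\mathfrak i(\mu)\,\Gamma(d\mu),\qquad \mathfrak i(\rho\,dx)=\frac14\int|\nabla\log\rho+\nabla V+W*\nabla\rho|^2\rho\,dx.\tag{1.2}$$
Dupuis and Rousset [8] treat general continuous drifts on the torus, with a rate function given by a control problem. Related joint limits were studied for independent particles in [12] and for the exclusion process in [2]. None of these works allows a singular force.

For Riesz interactions, the law of large numbers is well understood; see [16, 5]. Less is known about large deviations. On a fixed time interval, Hess-Childs [11] proves an upper bound and a partial lower bound for $0<s<d-2$ and well-prepared initial data. Functional inequalities that are uniform in $N$ give concentration of time averages, though not the exact rate. They are known for the planar Coulomb gas [15], and at weak coupling for $0<s\le1$ on $\mathbb T^3$ [10].

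We prove the full LDP with rate function (1.2) for all Coulomb and super-Coulomb interactions, and for all $s<2$. No convexity, weak coupling, or bound on the initial energy is assumed.

There are two difficulties. The first concerns the upper bound. If $H_N$ is the energy, the relative Fisher information of an $N$-particle density $f$ equals
$$\int\big(|\nabla\log f|^2+|\nabla H_N|^2-2\Delta H_N\big)f .$$
For $s>d-2$ the last term has the wrong sign and a non-integrable singularity. The force does not control the energy either: equally spaced charges on a closed straight line are in equilibrium, although for $s\ge1$ their energy per particle diverges. Energy hidden at small scales could carry a macroscopic stress and change the rate function.

Theorem 2.2 rules this out. Where many particles are close together, we test the balance of forces against gradients of convex functions built by optimal transport. This idea is related to Serre's compensated integrability [17]. Where few particles are close together, we show that they are unstable under random incompressible displacements. The two-point computation used there is familiar from the Kraichnan model [13, 9].

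The second difficulty concerns the lower bound. A change of measure only produces smooth profiles, so every $\mu$ with $\mathfrak i(\mu)<\infty$ must be approximated by smooth densities with converging cost. For $s>2$, scaling shows that the quadratic terms of $\mathfrak i$ do not control the cubic term $\int|W*\nabla\rho|^2\rho$. We prove a pointwise decay estimate from a monotonicity formula, of the kind used for stationary harmonic maps, for the stress tensor of the Caffarelli–Silvestre extension [4, 16]. We then remove the set where the dissipation concentrates, in the spirit of Lipschitz truncation [1].

### 1.1 Notation

Write $\mathcal P=\mathcal P(\mathbb T^d)$ and $\mathcal X=\mathcal P(\mathcal P)$. Both are compact for the weak topology. Differences of points of $\mathbb T^d$ are identified with shortest representatives, and measures with their densities. Balls $B(z,r)$ are open. For a ball or cube $Q$, $aQ$ is its concentric dilate. Positive constants $C$ and $c_0$ may change from line to line. They do not depend on $N$ unless this is indicated.

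## 2. Setting and Main Result

Let $d\ge2$, $0\le s<d$ and $\alpha=(d-s)/2$. Let $\mathsf p_t$ be the heat kernel of $\mathbb T^d$, and let $G$ be any positive multiple of $\int_0^\infty(\mathsf p_t-1)t^{\alpha-1}dt$. This is the periodic Riesz kernel. Its Fourier coefficients at $m\neq0$ are proportional to $|m|^{s-d}$, and it is smooth away from $0$. For some $\kappa>0$, the function $\nabla G(x)+\kappa x|x|^{-s-2}$ is smooth near $0$; see [5].

**Assumption 2.1.** $W=G+U$, where $U,V\in C^2(\mathbb T^d)$ and $U$ is even.

This is assumed throughout. Let $\Omega_N$ be the set of configurations of $N$ distinct points. From every point of $\Omega_N$, (1.1) has a unique strong solution, which stays in $\Omega_N$; see the Appendix. It is reversible for
$$\pi_N=Z_N^{-1}e^{-H_N},\qquad H_N=\sum_iV(x_i)+\frac1N\sum_{i<j}W(x_i-x_j).$$

**Assumption 2.2.** Either $s<2$ or $s\ge d-2$.

### 2.1 Main Result

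If $\mu=\rho\,dx$ with $\sqrt\rho\in H^1$ and $\rho\in H^{1-\alpha}$, define $\mathfrak i(\mu)\in[0,\infty]$ by (1.2). This makes sense because $W,\nabla\rho\in L^1$. Otherwise set $\mathfrak i(\mu)=\infty$. Define $\mathcal I$ on $\mathcal X$ by (1.2).

**Theorem 2.1.** *Suppose that Assumption 2.2 holds. Then $\mathcal I$ has compact level sets. For every closed $\mathsf F\subset\mathcal X$ and open $\mathsf O\subset\mathcal X$,*
$$\limsup_{N,T\to\infty}\ \sup_{x\in\Omega_N}\frac1{NT}\log\mathbb P_x(\Gamma^{N,T}\in\mathsf F)\le-\inf_{\mathsf F}\mathcal I,$$
$$\liminf_{N,T\to\infty}\ \inf_{x\in\Omega_N}\frac1{NT}\log\mathbb P_x(\Gamma^{N,T}\in\mathsf O)\ge-\inf_{\mathsf O}\mathcal I.$$
*In particular, for any $T_N\to\infty$ and any initial laws on $\Omega_N$, the sequence $\Gamma^{N,T_N}$ satisfies the LDP with speed $NT_N$ and rate function $\mathcal I$.*

Let $\mathcal A_N$ be the set of probability densities $f=\psi^2\pi_N$, where $\psi\in C_c^\infty(\Omega_N)$ is invariant under permutations. The relative Fisher information per particle is
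$$\mathsf I_N(f)=\frac4N\int|\nabla\psi|^2d\pi_N .$$
The following weak-type Hardy inequality does not need Assumption 2.2.

**Theorem 2.2.** *There are $\delta>0$ and $C<\infty$ such that, for all $N\ge2$, $f\in\mathcal A_N$ and $r>0$,*
$$\mathbb P_f(|X_1-X_2|\le r)\le C\,(1+\mathsf I_N(f))\,r^{s+\delta}.$$

**Remark 2.3.** We do not prove Theorem 2.1 for $2\le s<d-2$, a range that is empty when $d\le4$. The only missing ingredient is Lemma 5.4.

Section 3 introduces the variational quantities. The two bounds are proved in Sections 4 and 5, and the properties of the rate function in Section 6. The latter uses only Sections 4.1, 5.1 and 5.2, so it can be invoked elsewhere without circularity.

## 3. Variational Representation

Fix a smooth $\vartheta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac18]$ and $0$ on $[\frac14,\infty)$. Put $\mathsf k(t)=\kappa t^{-s-2}\vartheta(t)$. Let $\mathsf g\ge0$ be the radial function that vanishes outside $B(0,\frac14)$ and satisfies $\nabla\mathsf g(x)=-\mathsf k(|x|)x$. Then $G-\mathsf g$ is smooth. For a measure $\mu$ and a vector field $v$, set
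$$\mathcal S_\mu(v)=\frac12\iint_{x\ne y}\mathsf k(|x-y|)\,(v(x)-v(y))\cdot(x-y)\,d\mu\,d\mu,\qquad b_\mu=\nabla V+\nabla(W-\mathsf g)*\mu,$$
$$\mathcal L_\mu(v)=\int(v\cdot b_\mu-\operatorname{div}v)\,d\mu-\mathcal S_\mu(v),\qquad h_R(x)=\int_{y\ne x}\frac{\min\{1,R/|x-y|\}}{|x-y|^{s}}\,\mu(dy).$$

Let $\mathcal P_*$ consist of those $\mu\in\mathcal P$ with $\iint|x-y|^{-a}d\mu\,d\mu<\infty$ for some $a>s$. If $s<d-2$, we also require that $\mu=\rho\,dx$ with $\sqrt\rho\in H^1$. The weak form of the dissipation is
$$\mathcal D(\mu)=\sup_{v\in C^1}\Big\{2\mathcal L_\mu(v)-\int|v|^2d\mu\Big\},\qquad\mu\in\mathcal P_*,$$
with $\mathcal D=\infty$ outside $\mathcal P_*$. Clearly $\mathcal D=4\mathfrak i$ on smooth positive densities. Proposition 6.1 extends this to all of $\mathcal P$.

Since there are no collisions, the semigroup $\mathsf P_t$ of (1.1) is associated with the closure of the form $\int|\nabla\psi|^2d\pi_N$ on $C_c^\infty(\Omega_N)$. It preserves symmetric functions. The Feynman–Kac formula and the spectral theorem give, for $\Phi\in C(\mathcal P)$,
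$$\Big\|\mathbb E_{\,\cdot}\,e^{N\int_0^T\Phi(\mu^N_t)dt}\Big\|_{L^2(\pi_N)}\le e^{NT\mathsf e_N(\Phi)},\qquad \mathsf e_N(\Phi)=\sup_{f\in\mathcal A_N}\Big\{\mathbb E_f\Phi(\mu^N)-\tfrac14\mathsf I_N(f)\Big\}.\tag{3.1}$$

Let $H^0=\frac1N\sum_{i<j}\mathsf g(x_i-x_j)$. For $f\in\mathcal A_N$, put $\xi_i=\nabla_i\log f+\nabla_iH^0$ and $J=\mathbb E_f|\xi_1|^2$, so that $J\le2\mathsf I_N(f)+C$. Write $X_{ij}=X_i-X_j$. For Lipschitz maps $v_i:\mathbb T^{dN}\to\mathbb R^d$, integration by parts gives
$$\mathbb E_f\Big[\frac1N\sum_i\operatorname{div}_iv_i+\frac1{2N^2}\sum_{i\ne j}\mathsf k(|X_{ij}|)(v_i-v_j)\cdot X_{ij}\Big]=-\frac1N\sum_i\mathbb E_f[v_i\cdot\xi_i]\le\sqrt J\,\max_i\|v_i\|_\infty.\tag{3.2}$$

## 4. Upper Bound

Assumption 2.2 is used only in the last paragraph of this section. Fix
$$k=\lfloor s\rfloor+1,\qquad\beta=\frac{s+k}2,\qquad\gamma=\frac{d-\beta}{4d+2},\qquad\zeta=\max\{1,s+2-d\},$$
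and any $\delta$ with
$$0<\delta<\min\{\beta-s,\ 1-\beta/k,\ \gamma,\ 2-\zeta\}.\tag{4.1}$$
For $0<\eta<1<A$, put
$$\mathsf r(\eta,A)=\eta^{s+\delta+1-k}+A^{s+\delta-\beta}+\eta^{-2}A^{\beta/k-1+\delta}.\tag{4.2}$$
This can be made arbitrarily small by choosing first $\eta$ and then $A$.

### 4.1 Convex test fields

**Lemma 4.1.** *Let $1\le n\le d$ and let $(w_c)_{c\in\mathbb Z^d}$ be a finitely supported probability vector. There are a smooth convex $\varphi$ on $\mathbb R^d$ with $|\nabla\varphi|+|D^2\varphi|\le C_d$, and subspaces $L_c$ of dimension $n-1$, such that*
$$D^2\varphi(x)[y,y]\ge w_c^{1/n}\operatorname{dist}(y,L_c)^2,\qquad x\in c+[-1,2]^d,\quad y\in\mathbb R^d.$$

*Proof.* Let $P$ be one of the $\binom dn$ coordinate projections onto $\mathbb R^n$. By Brenier's theorem [18], there is a convex $\varphi_P$ on $\mathbb R^n$, with gradient in $[0,1]^n$, such that $\nabla\varphi_P$ pushes $\sum_cw_c1_{Pc+[0,1]^n}$ to Lebesgue measure on $[0,1]^n$. The image of $Pc+[0,1]^n$ has measure at least $w_c$, and hence diameter at least $w_c^{1/n}$.

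For a convex function, the oscillation of the gradient on a ball of radius $R$ is at most $C_R$ times the mass of the Laplacian on the concentric ball of radius $4R$. To see this, subtract a supporting affine function at the centre. The resulting function $\tilde\varphi$ satisfies $r\partial_r\tilde\varphi\ge\tilde\varphi\ge0$, and the divergence theorem applies. It follows that the nonnegative matrix $D^2\varphi_P(B(Pc,8\sqrt n))$ dominates $c_0w_c^{1/n}e_P\otimes e_P$ for some unit vector $e_P=e_{P,c}$ in the range of $P$.

Let $\omega(x)=e^{-\sqrt{1+|x|^2}}$ and $\varphi(x)=\sum_P(\omega*\varphi_P)(Px)$. The derivative bounds hold. On $c+[-1,2]^d$ we have
$$D^2\varphi\ge c_0w_c^{1/n}M,\qquad M=\sum_Pe_P\otimes e_P.$$

Let $E$ be any $n$-dimensional subspace. By the Cauchy–Binet formula, some $P|_E$ has all its singular values at least $\binom dn^{-1/2}$. The vector $y\in E$ with $Py=e_P$ then satisfies $M[y,y]\ge1\ge|y|^2/\binom dn$. Thus the $n$-th smallest eigenvalue of $M$ is at least $1/\binom dn$. Let $L_c$ be spanned by the first $n-1$ eigenvectors, and multiply $\varphi$ by a constant. ∎

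From now on, $r$ and $A\ge4$ are powers of $2$, and $Ar$ is smaller than a dimensional constant. Dyadic cubes of side $r$ are called *cells*. Those of side $Ar$ are called *blocks*.

**Lemma 4.2.** *Let $Q$ be a block. Let $m_c\ge0$ be given for the cells $c\subset Q$, and put $m_Q=\sum m_c$. There is a smooth field $u$, depending only on these data and supported in $3Q$, with $|u|+r|\nabla u|\le C$ and the following property. Suppose that $\mu\ge\sum_c\mu_c$, that $\int h_1d\mu<\infty$, and that $\mu_c\ge0$ has mass $m_c$ and is carried by $2c$. Then, for $0<\eta<1$,*
$$\sum_cm_c^2\le A^{-\beta}m_Q^2+C\eta^{1-k}\sum_c\mu_c^{\otimes2}\{|x-y|\le\eta r\}+C\eta^{-2}A^{\beta/k}r^s\Big(r\mathcal S_\mu(u)+\frac CA\int_{3Q}h_{Ar}\,d\mu\Big).\tag{4.3}$$

*Proof.* If $m_Q=0$, take $u=0$. Otherwise apply Lemma 4.1 with $n=k$ and $w_c=m_c/m_Q$, and let $v=(\nabla\varphi)(\cdot/r)$. Set $u=\phi v$, where $\phi$ is a cutoff that equals $1$ on $2Q$, is supported in $3Q$, and has $|\nabla\phi|\le C/(Ar)$. Then
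$$u(x)-u(y)=\tfrac12(\phi(x)+\phi(y))(v(x)-v(y))+\tfrac12(\phi(x)-\phi(y))(v(x)+v(y)).$$
The first term contributes a nonnegative integrand to $\mathcal S_\mu(u)$. The second contributes at least $-C(Ar)^{-1}\int_{3Q}h_{Ar}d\mu$. Hence
$$r\mathcal S_\mu(u)+\frac CA\int_{3Q}h_{Ar}d\mu\ge c_0r^{-s}\eta^2\sum_cw_c^{1/k}\mu_c^{\otimes2}\{\operatorname{dist}(x-y,L_c)>\eta r\}.$$

Partition $2c$ into equal cubes of diameter between $\eta r/2$ and $\eta r$. The relation $\operatorname{dist}(x-y,L_c)\le\eta r$ links each of them to at most $C\eta^{1-k}$ others. Using $2ab\le a^2+b^2$, we get
$$\mu_c^{\otimes2}\{\operatorname{dist}(x-y,L_c)\le\eta r\}\le C\eta^{1-k}\mu_c^{\otimes2}\{|x-y|\le\eta r\}.$$
These two estimates bound the sum of $m_c^2$ over the cells with $w_c\ge A^{-\beta}$. The other cells contribute at most $A^{-\beta}m_Q^2$. ∎

### 4.2 Crowded and sparse regions

Fix $f\in\mathcal A_N$ and set
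$$p(t)=\mathbb P_f(|X_{12}|\le t),\qquad\mathsf A=\sup_{t>0}t^{-s-\delta}p(t).$$
Since $f$ has compact support in $\Omega_N$, $\mathsf A$ is finite. Summing over dyadic shells gives
$$\mathbb E\big[|X_{12}|^{-s}\min\{1,R/|X_{12}|\}\big]\le C\mathsf AR^\delta,\qquad R>0.\tag{4.4}$$

Call a dyadic cube of side $R$ *crowded* if it contains at least $\max\{2,NR^\beta\}$ particles. Let $S_R$ be the set of particles in crowded cubes.

**Lemma 4.3.** *With $B=C(1+J+\mathsf A)$,*
$$\mathbb E|S_R|\le NBR^\gamma,\qquad\int f\log f\le dN\log B.$$

*Proof.* By periodic optimal transport [6, 18], there is a convex $\Psi$ on $\mathbb R^{dN}$, with $\Psi-|x|^2/2$ periodic, whose gradient pushes $f$ to Lebesgue measure on $\mathbb T^{dN}$. Its Alexandrov Hessian satisfies $\det D^2\Psi=f$, $f$-almost everywhere. We may take $\Psi$ invariant under permutations.

The field $v=\nabla\Psi-x$ is periodic, and its coordinates are bounded by $1$. Comparing a configuration with its image under a transposition, convexity gives
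$$(v_i-v_j)\cdot(x_i-x_j)\ge-|x_i-x_j|^2.$$
These properties survive mollification. So (3.2), (4.4) and Fatou's lemma show that $\mathsf t=N^{-1}\operatorname{tr}D^2\Psi$ satisfies
$$\mathbb E\,\mathsf t\le d+\kappa\,\mathbb E|X_{12}|^{-s}+\sqrt{dJ}\le B.$$
Since $f\le\mathsf t^{dN}$, the entropy bound follows from Jensen's inequality.

Let $S$ be a set of $m$ indices. Fischer's determinant inequality gives
$$f\le(N\mathsf t/m)^{dm}\det D^2_{S^c}\Psi.$$
For fixed $x_S$, the last determinant has integral at most $1$ over a period, by the area formula for gradients of convex functions.

If $S_R=S$, then $x_S$ occupies at most $n=\lfloor m/\max\{2,NR^\beta\}\rfloor\le m/2$ cubes. Choosing $n$ representatives, we see that the set of such $x_S$ has volume at most $2^m(nR^d)^{m-n}\le(2R^{(d-\beta)/2})^m$. Summing over $S$, and writing $m_0=2NR^\gamma$,
$$\mathbb P(|S_R|=m,\ \mathsf t\le R^{-\gamma})\le\big[2e(N/m)^{d+1}R^{(d-\beta)/2-d\gamma}\big]^m\le(m_0/m)^{(d+1)m}.$$
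Treating $m\le2m_0$ and $m>2m_0$ separately gives $\mathbb E[|S_R|;\mathsf t\le R^{-\gamma}]\le3m_0$. Finally, $\mathbb P(\mathsf t>R^{-\gamma})\le BR^\gamma$. ∎

**Lemma 4.4.** *For each $\varepsilon>0$ there is $L\ge1$ with the following property. Let $N_i$ be the number of other particles within distance $3Lr$ of $X_i$. For every $K'\ge1$ and $r\le1/(100L)$,*
$$\mathbb P\big(|X_{12}|\le2\sqrt d\,r,\ N_1\le K'\big)\le\varepsilon\mathsf Ar^{s+\delta}+C_{\varepsilon}K'(1+J)r^{s+2}.$$

*Proof.* For $\ell\ge2$, define
$$\mathsf b(x)=\frac1{2(d-1)}\int_{\ell^{-2}}^1e^{-t|x|^2}t^{-2-\zeta/2}dt,\qquad\mathsf q=D^2\mathsf b-(\Delta\mathsf b)I.$$
At $|x|=\varrho$, the matrix $\mathsf q(0)-\mathsf q(x)$ has radial eigenvalue
$$E(\varrho)=\int_{\ell^{-2}}^1(1-e^{-t\varrho^2})t^{-1-\zeta/2}dt$$
and tangential eigenvalue $E+\varrho E'/(d-1)$. Integration by parts in $t$ gives
$$\varrho E'=\zeta E+2\Xi(\varrho),\qquad\Xi(\varrho)=(1-e^{-\varrho^2})-\ell^\zeta(1-e^{-\varrho^2/\ell^2}).$$
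Since $\zeta\ge s+2-d$, we obtain for $\varrho=|x|\le1/8$
$$-\big(\mathsf q(0)-\mathsf q(x/r)\big):D^2\mathsf g(x)=\frac{\kappa}{\varrho^{s+2}}\Big[\frac\varrho rE'\Big(\frac\varrho r\Big)-(s+2-d)E\Big(\frac\varrho r\Big)\Big]\ge\frac{2\kappa\,\Xi(\varrho/r)}{\varrho^{s+2}}.\tag{4.5}$$

We now localize. Fix $\phi\in C_c^\infty(B(0,1))$ with $\int\phi^2=1$, and put $\phi_z=\phi((\cdot-z)/(Lr))$. Define the matrix kernel
$$\mathsf Q_z^{ab}(x,y)=(\delta^{ab}\nabla_x\cdot\nabla_y-\partial_{x^b}\partial_{y^a})\big[r^2\phi_z(x)\phi_z(y)\,\mathsf b((x-y)/r)\big].$$
It is divergence free in $x$ and bounded by $C_\ell$. It is also positive semidefinite. Indeed, the bracket is the covariance of a smooth Gaussian field $Y$, and $\mathsf Q_z$ is the sum over $a<b$ of the covariances of $\partial_bY\,e_a-\partial_aY\,e_b$.

Call $z$ *sparse* if $B(z,2Lr)$ contains at most $K'+1$ particles. Set
$$a_{ij}=(Lr)^{-d}\int_{z\text{ sparse}}\mathsf Q_z(X_i,X_j)\,dz.$$
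Then $0\le a\le C_\ell K'$ as a quadratic form on $\mathbb R^{dN}$. Therefore
$$C_\ell K'\sum_i|\xi_i|^2\ge\xi\cdot a\xi\ge4\nabla\log f\cdot a\nabla H^0 .$$
On the support of $\mathsf Q_z(x_i,\cdot)$, sparseness of $z$ does not depend on $x_i$. So we may integrate by parts for each $z$, and we obtain
$$-\mathbb E\,(Lr)^{-d}\int_{z\text{ sparse}}\mathsf T_z(X_1,X_2)\,dz\le C_\ell K'J.\tag{4.6}$$
Here, with $e(x)=\operatorname{div}[\mathsf Q_z(x,x)]$,
$$\mathsf T_z(x,y)=\big[\mathsf Q_z(x,x)+\mathsf Q_z(y,y)-\mathsf Q_z(x,y)-\mathsf Q_z(y,x)\big]:D^2\mathsf g(x-y)+(e(x)-e(y))\cdot\nabla\mathsf g(x-y).$$
No three-particle terms appear, because $\mathsf Q_z$ is divergence free.

Write $\mathsf Q_z=\phi_z(x)\phi_z(y)\mathsf q((x-y)/r)+\mathsf R$. Then $|\nabla^j\mathsf R|\le C_\ell L^{-1}r^{-j}$ for $j\le2$. Let $\varrho=|x-y|$. The bracket in $\mathsf T_z$ differs from $2\phi_z(x)^2(\mathsf q(0)-\mathsf q((x-y)/r))$ by at most $C_\ell L^{-1}\min\{\varrho^2/r^2,\varrho/r\}$. The same bound holds for $\varrho|e(x)-e(y)|$. By (4.5),
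$$-\mathsf T_z\ge\frac{4\kappa\phi_z(x)^2\,\Xi(\varrho/r)}{\varrho^{s+2}}-C_\ell\,1_{\{x\text{ or }y\in B(z,Lr)\}}\Big(\frac{\min\{1,r/\varrho\}}{Lr^2\varrho^s}+1\Big).$$

If $N_1\le K'$, then every $z\in B(X_1,Lr)$ is sparse. Insert the last display in (4.6), and bound the negative terms by (4.4). This gives
$$c_0r^{-s-2}\,\mathbb P\big(|X_{12}|\le2\sqrt d\,r,\ N_1\le K'\big)\le C_\ell K'(1+J)+\mathsf Ar^{\delta-2}\big(C\ell^{\zeta-2+\delta}+C_\ell/L\big).$$
Choose $\ell$ large and then $L$ large. ∎

### 4.3 Proof of Theorem 2.2

Let $(\theta_c)$ be the partition of unity by products of tent functions, with $\theta_c$ supported in $2c$. Given $X$, label the particles independently, giving particle $i$ the label $c$ with probability $\theta_c(X_i)$. Let $n_c$ be the number of particles labelled $c$. If $|x-y|\le r/4$, then $\sum_c\theta_c(x)\theta_c(y)\ge8^{-d}$. Hence
$$p(r/4)\le CN^{-2}\,\mathbb E\sum_cn_c(n_c-1).\tag{4.7}$$
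Call a block $Q$ *active* if $\sum_{c\subset Q}n_c\ge3^d\max\{2,N(Ar)^\beta\}$. Fix $K\ge2\cdot3^d$. We split the sum $N^{-2}\,\mathbb E\sum_c n_c(n_c-1)$ into three parts.

*Cells with $n_c\le K$.* A particle with such a label shares it with at most $K$ others, all within distance $2\sqrt d\,r$. Particles with $N_i>K'$ therefore contribute at most $(K/K')\,p(3Lr)$. Apply Lemma 4.4 to the other particles, and then take $K'$ large. This part is at most $2\varepsilon\mathsf Ar^{s+\delta}+C_{\varepsilon,K}(1+J)r^{s+2}$.

*Cells with $n_c>K$ in inactive blocks.* Here $n_c\le3^dN(Ar)^\beta$, so this part is at most $3^d(Ar)^\beta$.

*Cells with $n_c>K$ in active blocks.* Apply Lemma 4.2 to each active block, with $\mu=\mu^N$. Let $\mu_c$ be the part of $\mu^N$ labelled $c$ if $n_c>K$, and $0$ otherwise. If $K\ge2C\eta^{1-k}$, the diagonal part of the second term in (4.3) is absorbed by the left side. The rest of that term has total expectation at most $C\eta^{1-k}p(\eta r)$. Also, $\mathbb E\sum_Qm_Q^2\le2p(2\sqrt dAr)$.

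Let $u$ be the sum of the fields of the active blocks. It depends only on the labels. Thus $v_i(X)=\mathbb E[u(X_i)\mid X]$ is Lipschitz, with $|v_i|\le C$ and $|\operatorname{div}_iv_i|\le C/r$.

If $Q$ is active, then $3Q$ contains a crowded block. So $\operatorname{div}_iv_i$ vanishes almost everywhere unless $X_i\in5Q'$ for some crowded block $Q'$. There are at most $5^d|S_{Ar}|$ such particles, since an uncrowded block holds fewer particles than any crowded one. By (3.2) and Lemma 4.3,
$$r\,\mathbb E\,\mathcal S_{\mu^N}(u)\le Cr\sqrt J+C(1+J+\mathsf A)(Ar)^\gamma.$$
Using (4.4) for the term with $h_{Ar}$, we conclude that the third part is at most
$$C\,\mathsf r(\eta,A)\,\mathsf Ar^{s+\delta}+C_{\eta,A}(1+J+\mathsf A)r^{s+\gamma}.$$

Choose $\eta$, $A$, $K$, $\varepsilon$ and $r_0$ in this order. By (4.1) and (4.7), for dyadic $r\le r_0$,
$$p(r/4)\le\big(\tfrac12\,8^{-s-\delta}\mathsf A+C(1+J)\big)r^{s+\delta}.$$
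Since $p$ is nondecreasing and at most $1$, this gives $\mathsf A\le\frac12\mathsf A+C(1+J)$. As $\mathsf A$ is finite, the theorem follows. ∎

### 4.4 A lower bound on the limit cost

**Proposition 4.5.** *Let $f_N\in\mathcal A_N$. If the law of $\mu^N$ under $f_N$ converges to $\Gamma$ along a subsequence, then along that subsequence $\liminf\mathsf I_N(f_N)\ge\int\mathcal D\,d\Gamma$.*

*Proof.* We may assume that $\mathsf I_N(f_N)$ is bounded. Theorem 2.2 gives $\int\mu^{\otimes2}\{|x-y|<r\}\,d\Gamma\le Cr^{s+\delta}$. So $\iint|x-y|^{-s-\delta/2}d\mu\,d\mu$ is $\Gamma$-integrable.

Let $v^\mu=\sum_{l\le n}a_l(\mu)v_l$, where the $v_l$ are smooth fields and each $a_l$ is a smooth function of finitely many Fourier coefficients of $\mu$. Apply the identity in (3.2) with $v^{\mu^N}(x_i)$ as the $i$-th field. Derivatives of $a_l(\mu^N)$ are $O(1/N)$, so
$$\mathsf I_N(f_N)\ge\mathbb E\Big[2\mathcal L_{\mu^N}(v^{\mu^N})-\int|v^{\mu^N}|^2d\mu^N\Big]-O(1/N).$$
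Pairs at distance below $r$ contribute $O(r^\delta)$, uniformly in $N$ and also under $\Gamma$. Hence the right side converges to
$$\int\Big[2\mathcal L_\mu(v^\mu)-\int|v^\mu|^2d\mu\Big]\Gamma(d\mu).$$

By dominated convergence, the resulting inequality extends to bounded measurable $a_l$. Take a sequence $(v_l)$ that is dense in $C^1$, with $v_1=0$. Let $v^\mu$ be the best of $v_1,\dots,v_n$, and let $n\to\infty$. By monotone convergence we obtain the supremum that defines $\mathcal D$.

It remains to check that $\Gamma(\mathcal P_*)=1$ when $s<d-2$. In this case $\Delta\mathsf g\le C$ away from $0$. Expanding the square in $J$ gives $\mathbb E|\nabla_1\log f_N|^2\le J+C$. The preceding argument, with no potentials, then shows that $\Gamma$-almost every $\mu$ has finite Fisher information. ∎

### 4.5 Completing the upper bound proof

**Lemma 4.6.** *For every symmetric $u\ge0$ and every $x\in\Omega_N$, $\mathsf P_2u(x)\le e^{CN}\|u\|_{L^2(\pi_N)}$.*

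*Proof.* Let $f=\psi^2\pi_N\in\mathcal A_N$ and $\theta=(s+\delta/2)/(s+\delta)<1$. Theorem 2.2 gives $\mathbb E_f\mathsf g(X_{12})\le C(1+\mathsf I_N(f))^\theta$. Also $\log Z_N\le CN$. Together with Lemma 4.3 and Young's inequality, this yields, for all $\varepsilon>0$,
$$\int\psi^2\log\psi^2d\pi_N\le CN(1+\mathsf I_N(f))^\theta\le2\varepsilon\int|\nabla\psi|^2d\pi_N+2b(\varepsilon),$$
where $b(\varepsilon)=CN(1+\varepsilon^{-\theta/(1-\theta)})$.

For a symmetric Markov semigroup, such a family of inequalities implies
$$\log\|\mathsf P_1\|_{2\to\infty}\le\int_2^\infty2b(\varepsilon(t))\,t^{-2}dt\qquad\text{whenever}\quad\int_2^\infty\varepsilon(t)\,\frac{dt}t=1;$$
see [7, Lemma 2.2.6 and Theorem 2.2.7]. Apply this on $\Omega_N$ modulo permutations, with $\varepsilon(t)=\log2/\log^2t$. It gives the bound for $\mathsf P_1u$ almost everywhere. The law of $X(1)$ is absolutely continuous, so the bound for $\mathsf P_2u$ holds everywhere. ∎

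Now impose Assumption 2.2. By Proposition 6.1, $\mathfrak i=\mathcal D/4$ is lower semicontinuous. Let $\Phi\le\mathfrak i$ be continuous. Proposition 4.5 and compactness give $\limsup_N\mathsf e_N(\Phi)\le0$. The Markov property at time $2$, Lemma 4.6 and (3.1) then give
$$\limsup_{N,T\to\infty}\ \sup_x\frac1{NT}\log\mathbb E_x\exp\Big\{NT\int\Phi\,d\Gamma^{N,T}\Big\}\le0.$$
The supremum of $\int\Phi\,d\Gamma$ over such $\Phi$ is $\mathcal I(\Gamma)$. Chebyshev's inequality on a finite cover of the compact set $\mathsf F$ proves the upper bound. ∎

## 5. Lower Bound

Assumption 2.2 holds in this section. The main step is the following approximation result.

**Proposition 5.1.** *If $\mathcal D(\mu)<\infty$, there are smooth positive probability densities $\mu_n\to\mu$ with $\mathcal D(\mu_n)\to\mathcal D(\mu)$.*

### 5.1 Local estimates for measures of finite cost

Fix $\mu$ with $\mathcal D(\mu)<\infty$. Constants may now depend on $\mu$, and $R_0$ denotes a sufficiently small dimensional constant. By the Riesz representation theorem, there is $\xi\in L^2(\mu)$ such that $\mathcal D(\mu)=\int|\xi+b_\mu|^2d\mu$ and
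$$\int\operatorname{div}v\,d\mu+\mathcal S_\mu(v)=-\int v\cdot\xi\,d\mu,\qquad v\in C^1.\tag{5.1}$$

**Lemma 5.2.** *If $R\le R_0$ and $E\subset B(z,R)$ is a union of cells, then*
$$\mu(E)\le C\,\frac{|E|^{1/d}}R\int_{B(z,2R)}(1+R|\xi|+h_R)\,d\mu .$$
*Consequently $\mu(E)\le C|E|^{1/d}$ for all Borel sets $E$. In particular $\mu=\rho\,dx$, and (5.1) holds for Lipschitz $v$.*

*Proof.* Apply Lemma 4.1 with $n=d$ and equal weights on the cells of $E$. Let $u=\phi\,(\nabla\varphi)(\cdot/r)$, where $\phi$ is a cutoff between $B(z,R)$ and $B(z,2R)$. Then
$$\operatorname{div}u\ge|E|^{-1/d}1_E-CR^{-1}1_{B(z,2R)}.$$
As in Lemma 4.2, $\mathcal S_\mu(u)\ge-CR^{-1}\int_{B(z,2R)}h_Rd\mu$. Now use (5.1). The remaining claims follow by covering $\mathbb T^d$ with balls of radius $R_0$, by outer regularity, and by mollifying $v$. ∎

Define
$$\tau_R(z)=\int\frac{R\,\mu(dy)}{(R+|z-y|)^{s+1}},\qquad\mathfrak f_R(z)=\int\frac{R^2(1+|\xi(y)|)\,\mu(dy)}{(R+|z-y|)^{s+1}}.$$
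The next lemma bounds the energy at all scales below $R$ by quantities at scale $R$.

**Lemma 5.3.** *For $R\le R_0$,*
$$R^{-s}\int_{B(z,2R)}h_R\,d\mu\le C\big(\tau_R(z)+\tau_R(z)^2+\mathfrak f_R(z)\big).$$

*Proof.* We may assume that $R$ is dyadic. Choose $\delta$ as in (4.1) with $\iint|x-y|^{-s-\delta}d\mu\,d\mu<\infty$. The weight $\omega(x)=(1+|x-z|/R)^{-2s-2}$ varies by a bounded factor over distances of order $R$. Put
$$p_\omega(t)=\iint_{|x-y|\le t}\omega(x)\,d\mu\,d\mu,\qquad\mathsf A=\sup_{t\le R}\frac{p_\omega(t)}{t^s(t/R)^\delta}<\infty,\qquad\mathsf B=\int\omega\,(1+R|\xi|+\tau_R)\,d\mu.$$
Then
$$p_\omega(\sqrt dR)\le CR^s\mathsf B,\qquad\int\omega h_t\,d\mu\le C(\mathsf A+\mathsf B)(t/R)^\delta\quad(t\le R).\tag{5.2}$$

Let $\sqrt dAr\le R$, and let $\omega_Q$ be the value of $\omega$ at the centre of a block $Q$. Then $p_\omega(r)\le C\sum_Q\omega_Q\sum_{c\subset Q}\mu(c)^2$. Call $Q$ *active* if $\mu(Q)>(Ar/R)^\beta\mu(Q_0)$, where $Q_0\supset Q$ is the dyadic cube of side $R$. By (5.2), the inactive blocks contribute at most $CR^s\mathsf B(Ar/R)^\beta$.

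Each $Q_0$ contains at most $(Ar/R)^{-\beta}$ active blocks. Apply Lemma 5.2 to the union of their triples, and sum over $Q_0$. With (5.2), this gives
$$\sum_{Q\text{ active}}\omega_Q\,\mu(3Q)\le C(\mathsf A+\mathsf B)(Ar/R)^\gamma.$$
Now apply Lemma 4.2 to each active block, with $\mu_c=\mu|_c$. By (5.1), its field satisfies $r\mathcal S_\mu(u)\le C\int_{3Q}(1+r|\xi|)d\mu$. Summing with the weights $\omega_Q$, we find
$$\frac{p_\omega(r)}{r^s(r/R)^\delta}\le(\mathsf A+\mathsf B)\Big[C\,\mathsf r(\eta,A)+C_{\eta,A}(r/R)^{\min\{\gamma,\beta-s\}-\delta}\Big].$$

Choose $\eta$ and $A$ so that the bracket is small for all small $r/R$. For the remaining $r$, use the first bound in (5.2). This gives $\mathsf A\le\frac12\mathsf A+C\mathsf B$, and so $\int\omega h_Rd\mu\le C\mathsf B$. Finally, $\tau_R(x)\le(1+|x-z|/R)^{s+1}\tau_R(z)$, which gives $R^{-s}\mathsf B\le\tau_R(z)+\mathfrak f_R(z)+\tau_R(z)^2$. ∎

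Set $\nu=(1+|\xi|)^2\mu$. For $\Lambda\ge1$ and $0<\epsilon\le\frac14$, let $q=s-2+\epsilon$, and define $\lambda(t)>0$ by
$$\lambda(t)+\lambda(t)^3=\Lambda t^\epsilon.$$
Then
$$a^{\epsilon/3}\lambda(t)\le\lambda(at)\le a^\epsilon\lambda(t),\qquad a\ge1.\tag{5.3}$$

**Lemma 5.4.** *Let $s\ge\max\{1,d-2\}$ and let $\epsilon$ be small enough. Suppose that $0<r\le d$ and that $\nu(B(z,t))\le\Lambda t^q$ for $r\le t\le d$. Then*
$$\mu(B(z,t))\le C\lambda(t)\,t^s,\qquad t\ge r,$$
*where $C$ does not depend on $z$, $r$ or $\Lambda$.*

*Proof.* Take $z=0$. Write $B_t=B(0,t)$, $\Theta(t)=t^{-s}\mu(B_t)$ and $\Pi=\Theta+\Theta^2$.

*Step 1: a monotonicity formula.* Regard $\tilde\mu=\mu|_{B_{1/16}}$ as a measure on $\mathbb R^d$. If $s>d-2$, let $X=(x,x')\in\mathbb R^{d+1}$ and $\varpi=c_{d,s}|x'|^{s+1-d}$. If $s=d-2$, let $X=x$ and $\varpi=c_{d,s}$. By [4], the constant can be chosen so that $\mathsf h=\frac\kappa s|X|^{-s}*\tilde\mu$ satisfies
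$$-\operatorname{div}(\varpi\nabla\mathsf h)=\tilde\mu,\qquad\int|\nabla\mathsf h|^2\varpi=\int\mathsf h\,d\tilde\mu .$$

Let $v=\phi(|X|)X$, with $\phi$ Lipschitz and compactly supported. Testing the equation with $v\cdot\nabla\mathsf h$ gives the Pohozaev identity
$$\mathcal S_{\tilde\mu}(v)=\int\Big[\tfrac12\big(s\phi+|X|\phi'\big)|\nabla\mathsf h|^2-|X|\phi'\,|\partial_{\rm rad}\mathsf h|^2\Big]\varpi.$$
This holds first for smooth densities. It extends to $\tilde\mu$ by mollification, since $\tilde\mu$ has finite energy.

Choose $\phi(u)=(\max\{u,t\}^{-s}-R^{-s})_+$, where $t\le R\le R_0$. With $e(t)=t^{-s}\int_{|X|<t}|\nabla\mathsf h|^2\varpi$, we get
$$\mathcal S_{\tilde\mu}(v)=\frac s2\big(e(t)-e(R)\big)+s\int_{t<|X|<R}|X|^{-s}|\partial_{\rm rad}\mathsf h|^2\varpi,$$
$$\int\operatorname{div}_xv\,d\mu=s\big(\Theta(t)-\Theta(R)\big)+s(d-s)\int_t^R\Theta(u)\frac{du}u .$$
For almost every $u\le R_0$, the flux of $-\varpi\nabla\mathsf h$ through $\{|X|=u\}$ is $\mu(B_u)$. By Cauchy–Schwarz,
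$$\int_{|X|=u}|\partial_{\rm rad}\mathsf h|^2\varpi\ge c_0u^{s-1}\Theta(u)^2 .$$
Moreover $|\mathcal S_\mu(v)-\mathcal S_{\tilde\mu}(v)|\le C\int|v|d\mu$ and $|v|\le t^{1-s}$. Thus, by (5.1), the function $m=\frac12e+\Theta$ satisfies
$$m(t)+c_0\int_t^R\Pi(u)\frac{du}u\le m(R)+Ct^{1-s}\int_{B_R}(1+|\xi|)\,d\mu.\tag{5.4}$$
The flux estimate also gives $\Pi(t)\le Cm(2t)$.

For a bound in the other direction, split $\tilde\mu$ into its parts inside and outside $B_{2R}$. The energy of the first part is bounded by Lemma 5.3. The potential of the second part has gradient at most $C\tau_R(0)/R$ on $\{|X|<R\}$. Also $\tau_R(0)\le C\int_R^\infty\Theta(u)Ru^{-2}du$. So Jensen's inequality gives
$$m(R)\le C\int_R^\infty\Pi(u)\frac{R\,du}{u^2}+C\,\mathfrak f_R(0).\tag{5.5}$$

*Step 2: decay.* Let $M=\sup_{t\ge r}\Theta(t)/\lambda(t)<\infty$. We may assume that $M\ge1$. Put $Y=M\lambda+M^2\lambda^2$. Then $\Pi\le Y$ on $[r,\infty)$, and $Y(at)\le a^{2\epsilon}Y(t)$ for $a\ge1$. For $r\le t\le d$, Cauchy–Schwarz gives
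$$t^{1-s}\int_{B_t}(1+|\xi|)\,d\mu\le\big(\Theta(t)\Lambda t^\epsilon\big)^{1/2}\le M^{-1/2}Y(t).$$
The left side is nonincreasing for $t\ge d$, so the final bound holds for all $t\ge r$. In particular $\mathfrak f_t(0)\le CM^{-1/2}Y(t)$.

Choose $t\ge r$ with $\Theta(t)\ge M\lambda(t)/2$, so that $\Pi(t)\ge Y(t)/4$. Let $L>2$, and suppose that $L^{2\epsilon}\le2$. If $Lt>R_0$, then $M\le2t^{-s}/\lambda(t)\le C_L$. Otherwise, (5.4) and (5.5) give
$$\int_t^{Lt}\Pi(u)\frac{du}u\le\big(C+C_LM^{-1/2}\big)Y(t).$$
Since $m(2t)\ge c_0Y(t)$, they also give
$$c_0Y(t)\le\int_R^\infty\Pi(u)\frac{R\,du}{u^2}+C_LM^{-1/2}Y(t),\qquad2t\le R\le Lt.$$
Integrate the second inequality against $dR/R$. The part $u>Lt$ contributes at most $CY(t)$, and the first inequality bounds the rest. Hence
$$c_0\log(L/2)\le C+C_LM^{-1/2},$$
with $c_0$ and $C$ independent of $L$ and $\epsilon$. Fix $L$ with $c_0\log(L/2)\ge2C$, and then take $\epsilon$ small. This bounds $M$. ∎

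### 5.2 Regularization

For a density $\sigma$, define the distribution $\mathcal B(\sigma)$ by $\langle\mathcal B(\sigma),v\rangle=-\mathcal S_\sigma(v)$. It is the weak form of $\sigma\,\mathsf g*\nabla\sigma$. For functions $\chi$ and $\psi$, put
$$\mathfrak c_\chi(x)=\int\frac{|\chi(x)-\chi(y)|}{|x-y|^{s+1}}\mu(dy),\qquad\mathsf C_\psi(x)=\int\mathsf k(|x-y|)(\psi(x)-\psi(y))(x-y)\,\mu(dy).$$

**Lemma 5.5.** *There are an irrational $\epsilon\in(0,1)$ and, for all large $\Lambda$, functions $\chi=\chi_\Lambda\in H^1$ with values in $[0,1]$, such that the following hold with $F=\{\chi>0\}$.*

*(a) $\mu(F\cap B(x,t))\le C_\Lambda t^{s+\epsilon}$ for all $x$ and $t$.*

*(b) $\mu\{\chi<1\}+\int_F(|\nabla\chi|^2+\mathfrak c_\chi^2)\,d\mu\to0$ as $\Lambda\to\infty$.*

*(c) If $\psi$ is a positive integer power of $\chi$, then in the sense of distributions*
$$\nabla(\psi^2\rho)+\mathcal B(\psi\rho)=\psi\rho\,(\psi\xi+2\nabla\psi+\mathsf C_\psi).\tag{5.6}$$

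*Proof.* If $s<2$, take $\chi=1$. Only (a) needs proof. For $s<1$ it follows from Lemma 5.2. For $s<d-2$, we have $\sqrt\rho\in H^1$, and Sobolev's inequality gives $\mu(B(x,t))\le Ct^2$. In the remaining case, take $\epsilon\le2-s$. Then $q\le0$, and Lemma 5.4 applies at every point and scale once $\Lambda$ is large.

Now let $s\ge2$, so that $s\ge d-2$. Take $\epsilon<d-s$ as in Lemma 5.4. Then $0<q<d-2$. Let
$$r(z)=\sup\{t>0:\nu(B(z,t))>\Lambda t^q\}\le C\Lambda^{-1/q},\qquad\sup\emptyset=0.$$
By Vitali's lemma, there are disjoint balls $B_j=B(z_j,r_j)$, with $r_j=r(z_j)$, such that the $5B_j$ cover $\{r>0\}$. We have $\nu(B_j)=\Lambda r_j^q$. Hence $|\bigcup B_j|\to0$, and by absolute continuity
$$\mathsf o:=\nu\Big(\bigcup_jB_j\Big)=\sum_jr_j^{s-2}(\lambda_j+\lambda_j^3)\to0,\qquad\lambda_j=\lambda(r_j).$$

Set
$$\chi_j(x)=\min\{1,(|x-z_j|/r_j-5)_+\},\qquad\chi=\inf_j\chi_j.$$
Lemma 5.4 applies at $z_j$ above the scale $r_j$, and at points of $F$ on all scales. This proves (a). With (5.3), it also gives
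$$\mu(7B_j)\le C\lambda_jr_j^s,\qquad\tau_{r_j}(z_j)\le C\lambda_j,\qquad\mathfrak f_{r_j}(z_j)\le C(\lambda_j+\lambda_j^2),\qquad h_t\le C\lambda(t)\text{ on }F.$$
In particular $\mu\{\chi<1\}\le C\mathsf o$. Since $\sum r_j^{d-2}<\infty$, we have $\chi\in H^1$, and almost every point lies in only finitely many $7B_j$.

To prove (b), use $|\chi(x)-\chi(y)|\le\sup_j|\chi_j(x)-\chi_j(y)|$. Let $x\in F$, and let $r_*$ be the least $r_j$ with $x\in7B_j$. The indices with $x\in7B_j$ contribute at most $h_{r_*}(x)/r_*\le C\lambda(r_*)/r_*$ to $\mathfrak c_\chi(x)$. Also $|\nabla\chi(x)|\le1/r_*$. The squares of these bounds have integral at most
$$C\sum_j\mu(7B_j)(1+\lambda_j^2)r_j^{-2}\le C\mathsf o.$$

The other indices contribute at most $C\sum_ja_j(x)$, where $a_j(x)=\lambda_jr_j^s(r_j+|x-z_j|)^{-s-1}$. Let $D_{ij}=r_i+r_j+|z_i-z_j|$. At each $x$, one of $r_i+|x-z_i|$ and $r_j+|x-z_j|$ is at least $D_{ij}/2$. So
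$$\int a_ia_j\,d\mu\le C\lambda_ir_i^s\,\lambda_jr_j^s\,D_{ij}^{-s-1}\Big(\frac{\lambda_i}{r_i}+\frac{\lambda_j}{r_j}\Big).$$
For $t>r_i$, disjointness of the balls gives the packing bound
$$\sum_{j:D_{ij}\le t}\lambda_jr_j^s\le\lambda(t)\,t^{s-q}\Lambda^{-1}\nu(B(z_i,t))\le\lambda(t)\,t^s.$$
Summing over dyadic $t$, we get $\sum_j\lambda_jr_j^sD_{ij}^{-s-1}\le C\lambda_i/r_i$. Therefore
$$\int\Big(\sum_j a_j\Big)^2d\mu\le C\sum_i\lambda_i^3r_i^{s-2}\le C\mathsf o.$$
This proves (b).

For Lipschitz $\psi$, (5.6) follows by testing (5.1) with $\psi^2v$ and using
$$\psi(x)^2v(x)-\psi(y)^2v(y)=\psi(x)\psi(y)(v(x)-v(y))+(\psi(x)-\psi(y))(\psi(x)v(x)+\psi(y)v(y)).$$
Apply this to powers of $\min_{j\le n}\chi_j$, and let $n\to\infty$. Dominated convergence applies, because $\sup_j|\nabla\chi_j|\in L^2(\mu)$ and, by Lemma 5.3,
$$\sum_j\int\mathfrak c_{\chi_j}d\mu\le\sum_j\frac2{r_j}\int_{6B_j}h_{r_j}d\mu\le C\sum_jr_j^{s-1}(\lambda_j+\lambda_j^2)<\infty.\qquad∎$$

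*Proof of Proposition 5.1.* Let $\psi_n=\chi^{2^n}$ and $\rho_n=\psi_n\rho$. Since $|\mathsf C_{\psi_n}|\le\kappa2^n\mathfrak c_\chi$, equation (5.6) reads
$$\nabla\rho_{n+1}+\mathcal B(\rho_n)=\rho_n\mathsf Z_n,\qquad\mathsf Z_n\in L^2(\mu|_F).\tag{5.7}$$

*Step 1: $\rho_n\in W^{1,1}$ for large $n$.* Let $\delta_e$ denote the increment under translation by $e$. The map $\mathcal B$ is quadratic and commutes with translations. So Lemma 5.5(a) gives
$$|\langle\delta_e\mathcal B(\rho_n),v\rangle|\le C_\Lambda\|\delta_e\rho_n\|_1\|v\|_\infty^\epsilon\|\nabla v\|_\infty^{1-\epsilon}.$$

Let $\Delta_j$ be the Littlewood–Paley blocks. Their kernels $\mathsf K_j$ have mean zero, so $\Delta_j=\int\mathsf K_j(e)\,\tilde\Delta_j\delta_e\,de$, where $\tilde\Delta_j$ is a slightly wider block. If $\|\delta_e\rho_n\|_1\le C|e|^b$ with $0\le b\le1$, it follows that
$$\|\Delta_j\mathcal B(\rho_n)\|_1\le C_\Lambda2^{j(1-\epsilon-b)}.$$
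When $b+\epsilon<1$, (5.7) gives $\|\delta_e\rho_{n+1}\|_1\le C_\Lambda|e|^{b+\epsilon}$. When $b+\epsilon>1$, it gives $\rho_{n+1}\in W^{1,1}$. Starting from $b=0$, we reach $W^{1,1}$ in finitely many steps.

*Step 2: square integrability.* For such $n$, we have $\mathcal B(\rho_n)=\rho_n\,\mathsf g*\nabla\rho_n$. This is clear with $\min\{\mathsf g,M\}$ in place of $\mathsf g$, and it passes to the limit because $\mathsf g*\rho_n$ is bounded.

Put $w_n=\nabla\rho_n/\rho\in L^1(\mu|_F)$ and $\mathsf Tw=\mathsf g*(w\,\mu|_F)$. Then (5.7) gives $|w_{n+1}|\le\mathsf T|w_n|+|\mathsf Z_n|$. By Lemma 5.5(a), $\sup_x\int_F\mathsf g(x-y)^\theta\mu(dy)<\infty$ for some $\theta=\theta(s,\epsilon)>1$. By Young's inequality for integral kernels, $\mathsf T$ maps $L^a(\mu|_F)$ to $L^{a'}(\mu|_F)$ whenever $0\le1/a-1/a'\le1-1/\theta$. Thus $w_n\in L^2(\mu|_F)$ for some $n\ge1$ that does not depend on $\Lambda$.

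*Step 3: the limit $\Lambda\to\infty$.* Fix this $n$, and write $\psi=\psi_n$, $\sigma=\rho_n$ and $w=w_n$. Since $\nabla(\psi\sigma)=\psi\nabla\sigma+\sigma\nabla\psi$, equation (5.6) becomes
$$w+\mathsf Tw=\psi\xi+\nabla\psi+\mathsf C_\psi\qquad\mu\text{-a.e. on }F.\tag{5.8}$$
We claim that
$$\int w\cdot\mathsf Tw\,d\mu=\iint\mathsf g(x-y)\nabla\sigma(x)\cdot\nabla\sigma(y)\,dx\,dy\ge-C,$$
uniformly in $\Lambda$. The double integral converges absolutely by Step 2. The smooth kernel $\mathsf g-G$ contributes $O(1)$ after two integrations by parts. The kernel $G$ contributes a nonnegative amount. Indeed, truncating its heat kernel integral exhibits it as a limit of smooth positive definite kernels dominated by $\mathsf g+C$. Hence (5.8) shows that $\|w\|_{L^2(\mu)}$ is bounded uniformly in $\Lambda$.

On $F$, the function $\rho=\sigma/\psi$ is approximately differentiable almost everywhere. Since $\mu(F)\to1$, the field $a=(\operatorname{ap}\nabla\rho)/\rho$ is defined $\mu$-almost everywhere, and it does not depend on $\Lambda$. We have $w=\psi a+\nabla\psi$, so $a\in L^2(\mu)$ by Fatou's lemma. By (5.8), on $F$,
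$$\nabla\log\sigma=a+\nabla\psi/\psi,\qquad\mathsf g*\nabla\sigma=\psi(\xi-a)+\mathsf C_\psi.$$
Also $|\nabla\psi|^2/\psi\le4^n|\nabla\chi|^2$. Thus $\sqrt\sigma\in H^1$, and Lemma 5.5(b) gives the following limits in $L^2(dx)$:
$$\sqrt\sigma\to\sqrt\rho,\qquad2\nabla\sqrt\sigma\to\sqrt\rho\,a,\qquad\sqrt\sigma\;\mathsf g*\nabla\sigma\to\sqrt\rho\,(\xi-a).\tag{5.9}$$

*Step 4: smoothing.* Fix $\Lambda$ and let $\sigma_t=\mathsf p_t*\sigma$, which is smooth and positive. Fisher information does not increase under convolution, so $\sqrt{\sigma_t}\to\sqrt\sigma$ in $H^1$ as $t\to0$.

The operators on $L^2$ with kernels $\sqrt{\sigma_t(x)}\,\mathsf g(x-y)\sqrt{\sigma_t(y)}$ converge in norm. Indeed, by Schur's test and Lemma 5.5(a), the part with $|x-y|<\eta$ has norm $o(1)$ as $\eta\to0$, uniformly in $t$. The rest converges in Hilbert–Schmidt norm. Applying these operators to $2\nabla\sqrt{\sigma_t}$ gives $\sqrt{\sigma_t}\,\mathsf g*\nabla\sigma_t\to\sqrt\sigma\,\mathsf g*\nabla\sigma$ in $L^2$.

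A diagonal sequence of smooth positive functions therefore satisfies (5.9). Their masses tend to $1$, so we may normalize them. Their dissipations converge to $\int|a+(\xi-a)+b_\mu|^2d\mu=\mathcal D(\mu)$. ∎

### 5.3 Construction of the controls

**Lemma 5.6.** *Let $\mu=\rho\,dx$ be smooth and positive, and let $\mathsf O$ be a neighbourhood of $\delta_\mu$. Then*
$$\liminf_{N,T\to\infty}\ \inf_x\frac1{NT}\log\mathbb P_x(\Gamma^{N,T}\in\mathsf O)\ge-\mathfrak i(\mu).$$

*Proof.* Let $\bar V=-\log\rho-G*\rho$. Let $\bar{\mathbb P}_x$ be the law of (1.1) with potentials $(\bar V,G)$, and let $\bar{\mathfrak i}$ be its local cost.

Suppose that $\bar{\mathfrak i}(\rho')=0$. Both $\rho'$ and $G*\rho'$ belong to $W^{1,1}$. So $\rho'e^{\bar V+G*\rho'}$ is constant on almost every coordinate line, and hence constant. Since $G$ is bounded below, $\rho'$ is bounded. Then $G*\rho'$ and $\log\rho'$ are bounded too. Multiply the identity
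$$\log\rho'-\log\rho+G*(\rho'-\rho)=\text{const}$$
by $\rho'-\rho$ and integrate. Since $G$ is positive definite, we get $\rho'=\rho$.

The upper bound, applied to $\bar{\mathbb P}_x$, now shows that $\Gamma^{N,T}\to\delta_\mu$ in $\bar{\mathbb P}_x$-probability, uniformly in $x$. The two drifts differ by the bounded control
$$u_i=\big(\nabla V-\nabla\bar V+\nabla U*\mu^N_t\big)(X_i).$$
By Girsanov's theorem,
$$\frac1{NT}\log\frac{d\bar{\mathbb P}_x}{d\mathbb P_x}\Big|_{[0,T]}=\frac1{4NT}\sum_i\int_0^T|u_i|^2dt+\mathsf M,$$
where $\mathsf M$ is centred under $\bar{\mathbb P}_x$ and has variance $O(1/(NT))$. The right side converges to $\mathfrak i(\mu)$ in $\bar{\mathbb P}_x$-probability, uniformly in $x$. Changing measure proves the lemma. ∎

### 5.4 Completion of the lower bound

Let $\mathsf O$ be open, and let $\Gamma\in\mathsf O$ satisfy $\mathcal I(\Gamma)<\infty$. Fix $\varepsilon>0$. As in [3, Section 5.2], sample from $\Gamma$ and use the law of large numbers. This gives a measure $\frac1n\sum_{l\le n}\delta_{\mu_l}\in\mathsf O$ with $\frac1n\sum_l\mathfrak i(\mu_l)<\mathcal I(\Gamma)+\varepsilon$. By Propositions 5.1 and 6.1, the $\mu_l$ may be taken smooth and positive.

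Divide $[0,T]$ into $n$ equal intervals. If, for each $l$, the occupation measure of the $l$-th interval is close enough to $\delta_{\mu_l}$, then $\Gamma^{N,T}\in\mathsf O$. Lemma 5.6 is uniform in the starting point, so the Markov property gives the lower bound $-\mathcal I(\Gamma)-\varepsilon$. ∎

## 6. Compactness of the level sets of the rate function

**Proposition 6.1.** *Under Assumption 2.2, $\mathcal D=4\mathfrak i$ on $\mathcal P$, and this function is lower semicontinuous. Consequently $\mathcal I$ has compact level sets.*

*Proof.* For a smooth positive density $\rho$, expanding the square gives
$$\int|\nabla\log\rho+G*\nabla\rho|^2\rho\ge4\|\nabla\sqrt\rho\|_2^2+2\int\nabla\rho\cdot G*\nabla\rho.\tag{6.1}$$
The last integral is a positive multiple of $\|\rho\|_{\dot H^{1-\alpha}}^2$. Therefore
$$\|\sqrt\rho\|_{H^1}^2+\|\rho\|_{H^{1-\alpha}}^2\le C(1+\mathcal D(\rho)).\tag{6.2}$$
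By Proposition 5.1, (6.2) holds whenever $\mathcal D(\rho)<\infty$.

Conversely, suppose that the left side of (6.2) is finite. For $s<a<\min\{d,s+2\}$,
$$\iint|x-y|^{-a}\rho(x)\rho(y)\,dx\,dy\le C\|\rho\|_{H^{(a-d)/2}}^2\le C\|\rho\|_{H^{1-\alpha}}^2.\tag{6.3}$$
So $\rho\in\mathcal P_*$. Moreover $\mathcal B(\rho)=\rho\,\mathsf g*\nabla\rho\in L^1$. For $s<d-1$, this follows from (6.3) with $a=s+1$. For $s\ge d-1$, both $\rho$ and $\mathsf g*\nabla\rho$ lie in $L^2$, and the identity follows by mollification and (6.3).

Thus $\mathcal L_\rho$ is represented by the integrable field $\rho(\nabla\log\rho+\nabla V+W*\nabla\rho)$. Duality in $L^2(\rho)$ gives $\mathcal D(\rho)=4\mathfrak i(\rho)$. At all other measures both sides are infinite.

Finally, let $\mu_n\to\mu$ with $\mathcal D(\mu_n)$ bounded. By (6.2) and (6.3), $\mu\in\mathcal P_*$ and $\mathcal L_{\mu_n}(v)\to\mathcal L_\mu(v)$ for each $v\in C^1$. Hence $\mathcal D(\mu)\le\liminf\mathcal D(\mu_n)$. It follows that $\mathcal I$ is lower semicontinuous on the compact space $\mathcal X$. ∎

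This completes the proof of Theorem 2.1.

## 7. An example: the Coulomb gas

Let $V=U=0$ and $-\Delta G=\theta(\delta_0-1)$, where $\theta>0$ and $d\ge2$. By (6.1) and Proposition 5.1,
$$\mathfrak i(\rho)\ge\|\nabla\sqrt\rho\|_2^2+\frac\theta2\|\rho-1\|_2^2.$$
Let $\phi$ be continuous, with $\int\phi=0$ and $\int\phi^2=1$. Then $\mathfrak i(\mu)\ge\frac\theta2(\int\phi\,d\mu)^2$. Theorem 2.1 and Jensen's inequality give, for $a>0$,
$$\limsup_{N,T\to\infty}\ \sup_{x\in\Omega_N}\frac1{NT}\log\mathbb P_x\Big(\frac1{NT}\sum_i\int_0^T\phi(X_i(t))\,dt\ge a\Big)\le-\frac{\theta a^2}2.$$
So, on this exponential scale, time averages have a Gaussian tail bound that depends on the observable only through its $L^2$ norm. This holds in every dimension, at every coupling strength, and from every initial configuration.

## Appendix. Absence of collisions

The function $H^0$ is nonnegative and tends to $\infty$ at the boundary of $\Omega_N$. By Khasminskii's criterion, it suffices to bound $\Delta H^0-\nabla H_N\cdot\nabla H^0$ from above. This quantity is at most $\Delta H^0-\frac12|\nabla H^0|^2+C_N$. If $s\le d-2$, then $\Delta H^0\le C_N$, and we are done.

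Otherwise $s>0$, and we use a standard test field; compare [14]. Let $\varrho=\min_{i\ne j}|x_i-x_j|$ and
$$w_i=\sum_{l\ne i}\vartheta(|x_i-x_l|)\frac{x_i-x_l}{|x_i-x_l|}.$$
Each summand is the gradient of a semiconvex function. Hence
$$(w_i-w_j)\cdot(x_i-x_j)\ge2|x_i-x_j|-C_N|x_i-x_j|^2.$$
Pairing $w$ with $-\nabla H^0$ gives $|\nabla H^0|\ge c_N\varrho^{-s-1}-C_N$. Since $\Delta H^0\le C_N\varrho^{-s-2}$ and $2s+2>s+2$, the required bound follows. ∎
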